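\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhobar}{{\overline{\rho}}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{An icosian approach to the Fermat equation $x^5+y^5=3z^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no machine computation, of the theorem of
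Billerey, Chen, Dieulefait and Freitas that $x^5+y^5=3z^n$ has no non-trivial
primitive solutions for any $n\ge2$. The computation of Hilbert newforms in the
original proof is replaced by a congruence between two Hecke eigenvalues, valid
for all weight $2$ newforms over $\Q(\sqrt5)$ of trivial character and level
dividing $2^6$. We derive it from a few products of quaternions.
\end{abstract}

\maketitle

\section{Introduction}

The modular method, which grew out of the proof of Fermat's Last Theorem
\cite{Wiles}, turns a solution of a Diophantine equation into a congruence
between an elliptic curve and a newform of known level. Usually one then lists
the newforms of that level and discards them one at a time. Over a totally real
field this is almost always done by computer. In this paper we show how to avoid
the list for the equation
\begin{equation}\label{E:55p}
x^5+y^5=3z^p .
\end{equation}

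\subsection{Our results}
An integer solution $(a,b,c)$ of \eqref{E:55p} is \emph{non-trivial} if
$abc\ne0$, and \emph{primitive} if $\gcd(a,b,c)=1$. We give a new proof of the
following result of Billerey, Chen, Dieulefait and Freitas
\cite[Theorem~1]{BCDF}.

\begin{theorem}\label{T:main}
Equation \eqref{E:55p} has no non-trivial primitive solution for any prime $p$.
\end{theorem}

Billerey \cite{Bill} and Billerey--Dieulefait \cite{BD} studied \eqref{E:55p}
with a Frey curve over $\Q$ due to Darmon. They reduced the newforms of levels
$150$, $600$ and $1200$ to two, which they could discard by machine for each
exponent in a finite range. Dieulefait and Freitas \cite{DF} introduced Frey
curves over $\Q(\sqrt5)$ and treated a set of exponents of density $3/4$. The
proof in \cite{BCDF}, which is the only complete one we know of, starts from the
results of \cite{Bill,BD}. It adds an image of inertia argument, a {\tt Magma}
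computation of the Hilbert newforms of level $2^6$ over $\Q(\sqrt5)$, and a
comparison of traces at auxiliary primes up to $30$.

Our proof uses none of these results or computations. Its new ingredient is the
following statement about the Hecke eigenvalues at the primes $(\sqrt5)$
and $(3)$.

\begin{theorem}\label{T:hecke}
Let $f$ be a Hilbert newform over $\Q(\sqrt5)$ of parallel weight $2$, trivial
character and level dividing $2^6$. There are $S_5,S_3\in\Z[\sqrt{-1}]$ such that
\[
a_{\sqrt5}(f)^2=|S_5|^2,\qquad a_3(f)^2=|S_3|^2,\qquad
2\mid S_5,\qquad 4\mid S_5+S_3 .
\]
\end{theorem}

A solution with $5\nmid a+b$ gives a Frey curve whose traces at these two primes
are $0$ and $6$, and Theorem~\ref{T:hecke} excludes this pair modulo every
$p\ge7$ at once. When $5\mid a+b$, a quadratic twist of Darmon's curve leads to
a level dividing $240$. Only four elliptic curves up to twist are then left, and
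we discard them by reduction modulo $5$ and $7$. As in \cite{BCDF}, the
exponents $2$, $3$ and $5$ are covered by older results.

The Frey curves are those of Darmon and Dieulefait--Freitas. The trace at $3$
is already exploited in \cite{DF,BCDF}, and the trace at $7$ in \cite{BD}. The
icosian description of Hilbert modular forms over $\Q(\sqrt5)$ is the one used by
Demb\'el\'e \cite{Dem}. Writing a Hecke operator as a sum of quaternions
normalized modulo $2$ is a device of Lubotzky, Phillips and Sarnak \cite{LPS},
and the involutions we use appear in \cite[\S4.1.4]{PS}.

The paper \cite{BCDF} has a second, independent main result, on the equation
$x^{13}+y^{13}=3z^p$. Our argument is specific to $\Q(\sqrt5)$ and does not
give a new proof of that result.

\section{Overview of the modular method}\label{S:overview}

\noindent{\bf Notation.}
Let $K=\Q(\sqrt5)$, $\eps=(1+\sqrt5)/2$ and $\calO=\Z[\eps]$. The primes $2$ and
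$3$ are inert in $K$, and we put $\fq_3=(3)$ and $\fq_5=(\sqrt5)$. We write
$\rhobar_{C,p}$ for the mod $p$ representation of an elliptic curve $C$, and
$\rhobar_{f,\fP}$ for the residual representation of a newform $f$ at a prime
$\fP$ of its coefficient field. Traces of Frobenius and Hecke eigenvalues are
denoted by $a_\fq(C)$ and $a_\fq(f)$.

\medskip
We collect here the general results on which the proof rests.

\medskip\noindent{\bf Modularity and level lowering.}
Elliptic curves over $\Q$ and over $K$ are modular \cite{Wiles,BCDT,FLHS}.
Together with the level lowering theorems of Ribet, Fujiwara, Jarvis and Rajaei,
in the form stated in \cite[Theorem~7]{FS}, this gives the following.

\begin{theorem}\label{T:LL}
Let $p\ge7$ and let $C$ be an elliptic curve over $\Q$ or $K$, with minimal
discriminant $\Delta$. Suppose that $\rhobar_{C,p}$ is irreducible, and that at
each $\fq\mid p$ the curve $C$ is semistable and $p\mid v_\fq(\Delta)$. Then
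$\rhobar_{C,p}\cong\rhobar_{f,\fP}$ for a newform $f$ of (parallel) weight $2$
and trivial character, and a prime $\fP\mid p$. The level of $f$ is the conductor
of $C$ divided by all multiplicative primes $\fq$ with $p\mid v_\fq(\Delta)$.
\end{theorem}

\noindent{\bf Conductors.}
By Ogg's formula \cite[IV.11]{Sil}, the conductor exponent of $C$ at $\fq$ is at
most $v_\fq(\Delta)$. We need nothing more at the additive primes.

\medskip\noindent{\bf Isogenies over $\Q$.}
By Mazur and Kenku \cite{Maz,Ken}, an elliptic curve over $\Q$ with a rational
cyclic isogeny of degree $2p$, where $p\ge7$, has $p=7$ and
$j\in\{-15^3,255^3\}$.

\medskip\noindent{\bf Traces.}
Let $C$ and $Z$ be elliptic curves over $\Q$ with
$\rhobar_{C,p}\cong\rhobar_{Z,p}$, and let $\ell$ be a prime of good reduction
for $Z$, possibly equal to $p$. Then $a_\ell(Z)\equiv a_\ell(C)\pmod p$ if $C$
has good reduction at $\ell$, and $a_\ell(Z)\equiv\pm(\ell+1)\pmod p$ if $C$ has
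multiplicative reduction at $\ell$ \cite[Proposition~3]{KO}. Finally, a Hilbert
newform $f$ of parallel weight $2$ satisfies
\begin{equation}\label{E:ram}
|a_\fq(f)|^2\le4\Norm(\fq)
\end{equation}
at every prime $\fq$ not dividing its level \cite{Bla}.

\section{The icosian argument}\label{S:icosian}

In this section we prove Theorem~\ref{T:hecke}. We write the two Hecke operators
as sums of six and ten involutions in a finite group. Products of two of these
involutions lie in an abelian subgroup, so the squares of the operators can be
evaluated on characters.

\subsection{Hecke operators as sums of involutions}
Let $B=K+Ki+Kj+Kk$ be the algebra of Hamilton quaternions over $K$, with reduced
trace $\Tr$ and reduced norm $\Nr$. It is ramified exactly at the two real places.
Let $U$ be the binary icosahedral group. Its $120$ elements have the coordinates
\[
(1,0,0,0),\qquad \tfrac12(1,1,1,1),\qquad \tfrac12(\eps^{-1},0,1,\eps)
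\]
up to sign changes and even permutations, and $U/\{\pm1\}\cong A_5$. The
$\calO$-span $R$ of $U$ is the ring of icosians. It is a maximal order of class
number one whose group of elements of norm $1$ is $U$ (see \cite{Dem}). As
totally positive units of $\calO$ are squares, $R^\times=\calO^\times U$.

Fix an isomorphism $R/2R\cong M_2(\F_4)$. The resulting map $U\to\SL_2(\F_4)$
kills $-1$ and is non-trivial, because $U$ has an element of trace $1$. Since
$A_5$ is simple and $\SL_2(\F_4)$ has order $60$, reduction gives an isomorphism
\begin{equation}\label{E:A5}
U/\{\pm1\}\cong\SL_2(\F_4).
\end{equation}

Consider the following sets of pure quaternions, which point along the axes of
order $5$ and $3$ of an icosahedron:
\begin{align*}
\Sigma_5&=\{\,j\pm\eps k,\ k\pm\eps i,\ i\pm\eps j\,\},\\
\Sigma_3&=\{\,j\pm\eps^{-2}k,\ k\pm\eps^{-2}i,\ i\pm\eps^{-2}j\,\}\\
&\qquad\cup\{\,i+j+k,\ i-j-k,\ -i+j-k,\ -i-j+k\,\}.
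\end{align*}
Put $\Sigma=\Sigma_5\cup\Sigma_3$. Since $1+\eps^2=\eps\sqrt5$ and
$1+\eps^{-4}=3\eps^{-2}$, the norm of each $w\in\Sigma_q$ generates $\fq_q$, for
$q=3,5$. The description of $U$ shows that $(1+w)/2\in R$ for the last four
elements, and that $(\eps^{-1}+w)/2\in R$ for the other twelve. As $\Tr w=0$,
\begin{equation}\label{E:shape}
\text{each $w\in\Sigma$ is a unit of $\calO$ times $1+2x$, for some $x\in R$ with
$\Tr x=-1$.}
\end{equation}

Let
\[
\Gamma=(R/8R)^\times/(\calO/8\calO)^\times .
\]
It acts on functions $F\colon\Gamma\to\C$ by $(\gamma F)(x)=F(\gamma^{-1}x)$. We
use the same symbol for a quaternion and its image in $\Gamma$. For $w\in\Sigma$
we have $w^2=1$ in $\Gamma$, because $w^2=-\Nr(w)$ in $B$.

\begin{lemma}\label{L:JL}
Let $f$ be as in Theorem~\ref{T:hecke}. There is a non-zero function
$F\colon\Gamma\to\C$, fixed by $U$, such that
\[
\sum_{w\in\Sigma_q}wF=a_{\fq_q}(f)\,F\qquad\text{for } q=3,5 .
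\]
\end{lemma}

\begin{proof}
Write $\widehat B$, $\widehat K$, $\widehat R$ for the finite adelizations. In
$\GL_2(K_2)$ the group $\Gamma_0(2^6)$ is conjugate, by
$\operatorname{diag}(8,1)$, to a group containing $1+8M_2(\calO_2)$. The
Jacquet--Langlands correspondence \cite[\S16]{JL} therefore provides a non-zero
function $F$ on $B^\times\backslash\widehat B^\times/\widehat K^\times$ which is
right invariant under $1+8R_2$ and under $R_\fq^\times$ for all $\fq\nmid2$, and
which satisfies
\[
\sum_h F(xh)=a_\fq(f)F(x)\qquad(\fq\nmid 2).
\]
Here $h$ runs through representatives of the $\Norm(\fq)+1$ cosets
$hR_\fq^\times$ with $h\in R_\fq$ and $v_\fq(\Nr(h))=1$. Class number one means
that $\widehat B^\times=B^\times\widehat R^\times$. Thus the restriction of $F$
to $R_2^\times$ is non-zero. It factors through $\Gamma$ and is fixed by $U$.

Let $\fq=\fq_q$. If $w,w'\in\Sigma_q$ define the same coset, then $w^{-1}w'$ is a
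unit at every prime, so it lies in $\calO^\times U$. It is scalar modulo $2R$ by
\eqref{E:shape}, hence it lies in $\calO^\times$ by \eqref{E:A5}. No two elements
of $\Sigma$ are proportional, so $w=w'$. As $\#\Sigma_q=\Norm(\fq)+1$, we may take
for the $h$ the elements $w\in\Sigma_q$ placed at $\fq$. Finally, let
$x\in R_2^\times$. Multiplying $xh$ on the left by the global element $w^{-1}$,
which is a unit away from $\fq$, gives $F(xh)=F(w^{-1}x)$ with $w^{-1}x$ taken in
$R_2^\times$.
\end{proof}

\subsection{An abelian subgroup}
Let $A$ be the image in $\Gamma$ of $\{1+2x : x\in R,\ \Tr x\in2\calO\}$.

\begin{lemma}\label{L:abelian}
The set $A$ is an abelian normal subgroup of $\Gamma$, and it contains $ww'$ for
all $w,w'\in\Sigma$. If $\Tr x\in2\calO$, then $(1+2x)^2=1+4x$ in $\Gamma$. In
particular, the exponent of $A$ divides $4$.
\end{lemma}

\begin{proof}
We have $(1+2x)(1+2y)=1+2(x+y+2xy)$, so the class of $\Tr x$ modulo $2$ is
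additive in products. It is also invariant under conjugation. Hence $A$ is a
normal subgroup, and $ww'\in A$ by \eqref{E:shape}. From $x^2=\Tr(x)x-\Nr(x)$ we
get
\[
(1+2x)^2\equiv\bigl(1-4\Nr(x)\bigr)\bigl(1+4(1+\Tr x)x\bigr)\pmod{8R}.
\]
So in $\Gamma$ this square is $1+4x$ if $\Tr x\equiv0\pmod 2$, and it is $1$ if
$\Tr x\equiv1\pmod 2$. The second case applies to $w\alpha$ for any $w\in\Sigma$
and $\alpha\in A$, and gives $w\alpha w^{-1}=\alpha^{-1}$. Thus inversion is an
automorphism of $A$, so $A$ is abelian.
\end{proof}

Decompose the function of Lemma~\ref{L:JL} as $F=\sum_\chi F_\chi$, where $A$
acts on $F_\chi$ through the character $\chi$. Put
$\Lambda=\calO i+\calO j+\calO k$.

\begin{lemma}\label{L:chi}
There is a character $\chi$ with $F_\chi\ne0$ such that
\begin{equation}\label{E:chi}
\chi(1+4x)=1\quad\text{and}\quad\chi(1+2x)=\pm1\qquad\text{for all }x\in\Lambda .
\end{equation}
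\end{lemma}

\begin{proof}
Let $V$ be the space of trace zero matrices in $R/2R\cong M_2(\F_4)$ modulo
scalar matrices. It has $16$ elements. Every non-zero class in $V$ contains a
nilpotent matrix, namely $x+\sqrt{\det x}$. All non-zero nilpotent matrices are
conjugate under $\GL_2(\F_4)=\F_4^\times\SL_2(\F_4)$. So by \eqref{E:A5} the
group $U$ acts transitively on $V\setminus\{0\}$. The class of $i$ is non-zero by
\eqref{E:A5}, while $j+\eps k$ and $k+\eps i$ vanish in $V$ by \eqref{E:shape}.
Hence the image of $\Lambda$ in $V$ is the line $\F_4\,i$.

Take any $\chi$ with $F_\chi\neq0$. The map $\ell(x)=\chi(1+4x)$ is a
homomorphism $V\to\{\pm1\}$. The conditions $\ell(v)=\ell(\eps v)=1$ define a
subgroup of index at most $4$. They therefore hold for some $v\ne0$, and then
$\ell$ is trivial on $\F_4\,v$. Choose $u\in U$ with $uiu^{-1}=v$ in $V$. Since
$U$ fixes $F$, the character $\alpha\mapsto\chi(u\alpha u^{-1})$ also occurs in
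$F$. It satisfies the first condition in \eqref{E:chi}, and the second follows
from Lemma~\ref{L:abelian}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:hecke}}
Let $\chi$ be as in Lemma~\ref{L:chi} and fix $w_0\in\Sigma$. For $w\in\Sigma$ put
$z(w)=\chi(w_0w)$. This is a fourth root of unity, and
$\chi(ww')=\overline{z(w)}\,z(w')$. Define
\[
S_q=\sum_{w\in\Sigma_q}z(w)\qquad(q=3,5).
\]
Applying the operator of Lemma~\ref{L:JL} twice and taking $\chi$-components, we
find
\[
a_{\fq_q}(f)^2=\sum_{w,w'\in\Sigma_q}\chi(ww')=|S_q|^2 .
\]

We claim that $\Sigma$ splits into four quadruples $(w_1,w_2,w_3,w_4)$, each
satisfying
\begin{equation}\label{E:quad}
\chi(w_1w_2)=\chi(w_3w_4)\in\{\pm1\},\qquad \chi(w_1w_3)\in\{\pm1\}.
\end{equation}
The sum of $z$ over such a quadruple is
$z(w_1)\bigl(1+\chi(w_1w_2)\bigr)\bigl(1+\chi(w_1w_3)\bigr)$, which is divisible
by $4$. So the claim implies that $4\mid S_5+S_3$.

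The first quadruple is $(j+\eps k,\ j+\eps^{-2}k,\ j-\eps^{-2}k,\ j-\eps k)$. We
have
\[
(j+\lambda k)(j+\mu k)=-(1+\lambda\mu)+(\mu-\lambda)i=(j-\mu k)(j-\lambda k),
\]
so $w_1w_2=w_3w_4$. As $\eps^{-2}=2-\eps$, any
$\lambda,\mu\in\{\pm\eps,\pm\eps^{-2}\}$ satisfy $\mu-\lambda\equiv0$ and
$1+\lambda\mu\equiv\eps\pmod2$. In $\Gamma$ the product above is thus of the form
$1+2x$ with $x\in\calO i$, and \eqref{E:quad} follows from \eqref{E:chi}.
Permuting $i,j,k$ cyclically gives two more quadruples.

The last quadruple consists of the last four elements of $\Sigma_3$, in the order
listed. Here
\[
w_1w_2=1+2(j-k),\qquad w_3w_4=1+2(j+k),\qquad w_1w_3=1+2(k-i).
\]
Hence $w_3w_4\equiv w_1w_2(1+4k)\pmod{8R}$, and \eqref{E:quad} again follows from
\eqref{E:chi}. This proves the claim.

By \eqref{E:quad}, the function $z$ is constant up to sign on each quadruple. The
set $\Sigma_5$ consists of two elements from each of the first three quadruples,
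so $2\mid S_5$. \qed

\begin{corollary}\label{C:elim}
Let $f$ be as in Theorem~\ref{T:hecke}, and let $\fP$ be a prime of its
coefficient field above $p\ge7$. If $a_{\sqrt5}(f)\equiv0\pmod\fP$, then
$a_3(f)\not\equiv6\pmod\fP$.
\end{corollary}

\begin{proof}
The integer $|S_5|^2$ is divisible by $4p$, and it is at most $20$ by
\eqref{E:ram}. Hence $S_5=0$, and so $4\mid S_3$. By \eqref{E:ram} again,
$a_3(f)^2\in\{0,16,32\}$. Thus $36-a_3(f)^2\in\{36,20,4\}$ is prime to $p$.
\end{proof}

\section{A multi-Frey approach to the equation $x^5+y^5=3z^p$}

In this section $a,b$ are coprime integers, and we write
\begin{gather*}
\phi=a^4-a^3b+a^2b^2-ab^3+b^4,\\
\psi=a^2+\eps^{-1}ab+b^2,\qquad \bar\psi=a^2-\eps ab+b^2 .
\end{gather*}
Then $a^5+b^5=(a+b)\phi$ and $\phi=\psi\bar\psi$, and we have the identities
\begin{align}
(a+b)^4&=5(a^2+b^2)^2-4\phi,\label{E:idQ}\\
(a+b)^2&=\eps\psi-\eps^{-1}\bar\psi.\label{E:idK}
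\end{align}
The integer $\phi$ is odd, and $\phi\equiv5a^4\pmod{a+b}$. So $\phi$ is prime to
$a+b$ if $5\nmid a+b$. If $5\mid a+b$, then $v_5(\phi)=1$ by \eqref{E:idQ}, and
$\phi/5$ is prime to $a+b$.

\subsection{The modular method over $\Q$}

\begin{proposition}\label{P:Q}
For $p\ge7$, there are no coprime integers $a,b$ and non-zero integers $c_1,c_2$
such that $5(a+b)=3c_1^p$ and $\phi=5c_2^p$.
\end{proposition}

\begin{proof}
Suppose there are. Then $15\mid a+b$. Put $s=a^2+b^2$ and $t=\phi/5$, so that
$s^2-4t=(a+b)^4/5$. The quadratic twist by $5$ of Darmon's Frey curve is
\[
W\;:\;y^2=x^3-sx^2+tx ,
\]
and its invariants are
\[
c_4(W)=2^4\Bigl(t+\frac{(a+b)^4}5\Bigr),\qquad
\Delta(W)=2^4t^2\,\frac{(a+b)^4}{5}=2^4\,3^4\,5^{-5}(c_1^2c_2)^{2p}.
\]

\emph{The level.}
As $t$ is prime to $a+b$, the model is minimal and semistable at every odd prime.
The reduction at $3$ and $5$ is multiplicative, and these are the only odd primes
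$\ell$ with $p\nmid v_\ell(\Delta(W))$. Modulo $5$ the equation becomes
$y^2=x(x-a^2)^2$, so the reduction is split and $a_5(W)=1$.

If $a+b$ is odd, then $v_2(\Delta(W))=4$, so the conductor exponent at $2$ is at
most $4$. If $a+b$ is even, then $2^p\mid a+b$. In this case $m=s/2\equiv1\pmod4$,
and $D=m^2-t=(a+b)^4/20$ is divisible by $64$. The substitution $x=4X+m$,
$y=8Y+4X$ gives the integral model
\[
Y^2+XY=X^3+\frac{m-1}4X^2-\frac D{16}X-\frac{mD}{64}.
\]
Its invariant $c_4$ is odd, so $W$ is semistable at $2$.

The curve $W$ has a rational point of order $2$, and its $j$-invariant is not
integral at $3$. So $\rhobar_{W,p}$ is irreducible by the theorem of Mazur and
Kenku. By Theorem~\ref{T:LL}, it arises from a newform of level $15$, $30$, $60$,
$120$ or $240$.

\emph{The contradiction.}
The new subspaces at these levels have dimensions $1,1,0,2,4$. The eight newforms
correspond to the following curves and their twists by $-1$, which have conductor
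$240$ \cite[Table~1]{Cre}.
\[
\begin{array}{c|l|l|r}
\text{conductor}&\text{curve}&\text{reduction modulo }5&a_5\\ \hline
15 & y^2=x(x+1)(x+16) & y^2=x(x+1)^2 & 1\\
30 & y^2=x(x-27)(x-32) & y^2=x(x-2)^2 & -1\\
120& y^2=x(x^2+7x+1) & y^2=x(x+1)^2 & 1\\
120& y^2=x(x^2+x+4) & y^2=x(x-2)^2 & -1
\end{array}
\]
Twisting by $-1$ does not change $a_5$. Let $Z$ be one of the eight curves, with
$\rhobar_{W,p}\cong\rhobar_{Z,p}$. By the theory of the Tate curve, the local
representations at $5$ have unramified semisimplifications, with traces of
Frobenius $6a_5(W)$ and $6a_5(Z)$. Hence $a_5(Z)=1$, and $Z$ comes from the first
or third row. Modulo $7$ these two curves are isomorphic to $y^2=x^3-x$ and
$y^2=x^3+x$, so $a_7(Z)=0$.

Since $p\nmid8$, the congruences recalled in Section~\ref{S:overview} show that
$W$ has good reduction at $7$ and that $p\mid a_7(W)$. By the Hasse bound,
$a_7(W)=0$, so the Hasse invariant of $W$ modulo $7$ vanishes. This invariant is
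the coefficient of $x^6$ in $(x^3-sx^2+tx)^3$, which is $-s(s^2-t)$ modulo $7$.
As $-1$ is not a square modulo $7$, we have $7\nmid s$. Therefore $t\equiv s^2$
and
\[
(a+b)^4=5(s^2-4t)\equiv-s^2\pmod7 .
\]
This makes $-1$ a square modulo $7$, a contradiction.
\end{proof}

\subsection{The modular method over $\Q(\sqrt5)$}
Assume now that $3\mid a+b$ and $5\nmid a+b$. We use the Frey curve of
Dieulefait and Freitas,
\[
E\;:\;y^2=x^3+2(a+b)x^2+\eps\psi\,x .
\]
By \eqref{E:idK}, its invariants are
\[
c_4(E)=2^4(\eps\psi-4\eps^{-1}\bar\psi),\qquad
\Delta(E)=-2^6\eps\,\psi^2\bar\psi .
\]
A common prime factor of $\psi$ and $\bar\psi$ would divide both $\phi$ and
$a+b$, so there is none. Hence the model is minimal and semistable at every
$\fq\nmid2$. As $\phi$ is odd, the conductor exponent at $2$ is at most $6$.

\begin{lemma}\label{L:traces}
The curve $E$ has good reduction at $\fq_5$ and $\fq_3$, with $a_{\sqrt5}(E)=0$
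and $a_3(E)=6$.
\end{lemma}

\begin{proof}
Modulo $\sqrt5$ we have $\eps\equiv3$ and $\psi\equiv(a+b)^2$. So $E$ reduces to a
quadratic twist of the elliptic curve $y^2=x^3+2x^2+3x$, which has $6$ points
over $\F_5$.

Modulo $3$ we have $b\equiv-a$, so $\eps\psi\equiv2\eps-1\equiv-\eps^2$. Thus $E$
reduces to the quadratic twist by $\eps$ of $y^2=x^3-x$. The latter curve has
trace $0$ over $\F_3$, hence trace $-6$ over $\F_9$. The element $\eps$ has norm
$-1$, so it is not a square in $\F_9$, and $a_3(E)=6$.
\end{proof}

The next proof adapts the class field theory argument of Kraus \cite{Kra} and
Freitas--Siksek \cite{FSirr}. Knowing $a_3(E)$ lets us avoid any result on
torsion points.

\begin{lemma}\label{L:irred}
The representation $\rhobar_{E,p}$ is irreducible for every $p\ge7$.
\end{lemma}

\begin{proof}
Suppose that its semisimplification is $\theta\oplus\theta'$, where
$\theta,\theta'$ take values in $\F_p^\times$. Their product is the cyclotomic
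character $\chi_p$. By semistability, $\theta$ is unramified outside $2p$. On
inertia at $2$ we have $\theta'=\theta^{-1}$, so the two characters have the same
conductor exponent there, and it is at most $6/2=3$. At a prime $\fp\mid p$, the
field $K$ is unramified and $E$ is semistable, so $\theta$ restricts to $1$ or
$\chi_p$ on inertia \cite[\S\S1.11--1.12]{Ser}. Let $P$ be the set of $\fp\mid p$
at which it restricts to $\chi_p$.

Let $\alpha\in\calO$ be totally positive, prime to $p$ and congruent to $1$ modulo
$8$. Artin reciprocity gives
\[
\prod_{\fq\mid\alpha}\theta(\Frob_\fq)^{v_\fq(\alpha)}
=\prod_{\fp\in P}\Norm_{\F_\fp/\F_p}(\alpha\bmod\fp).
\]
By Lemma~\ref{L:traces}, the characteristic polynomial of $\Frob_{\fq_3}$ is
$(X-3)^2$, so $\theta(\Frob_{\fq_3})=3$. Taking $\alpha=9$, we get $9=9^d$ in
$\F_p$, where $d\in\{0,1,2\}$ is the sum of the residue degrees of the primes in
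$P$. Hence $d=1$, and $P$ consists of one prime $\fp$ of degree one. Now take the
unit $\alpha=\eps^{12}=1+8\sqrt5\,\eps^6$. We get $\alpha\equiv1\pmod\fp$, so
$\fp\mid8\sqrt5$, which is impossible.
\end{proof}

\begin{proposition}\label{P:K}
Let $a,b$ be coprime integers with $3\mid a+b$ and $5\nmid a+b$. Then $\phi$ is
not a $p$-th power for any prime $p\ge7$.
\end{proposition}

\begin{proof}
Otherwise the coprime ideals $(\psi)$ and $(\bar\psi)$ are $p$-th powers, so
$p\mid v_\fq(\Delta(E))$ for all $\fq\nmid2$. By Lemma~\ref{L:irred} and
Theorem~\ref{T:LL}, we have $\rhobar_{E,p}\cong\rhobar_{f,\fP}$ for a Hilbert
newform $f$ of parallel weight $2$, trivial character and level dividing $2^6$.
Lemma~\ref{L:traces} gives $a_{\sqrt5}(f)\equiv0$ and $a_3(f)\equiv6\pmod\fP$,
contradicting Corollary~\ref{C:elim}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Let $(a,b,c)$ be a non-trivial primitive solution of \eqref{E:55p}. Then $a,b,c$
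are pairwise coprime, and $3\mid a+b$ because $a^5+b^5\equiv a+b\pmod3$.

The equations $x^5+y^5=3z^2$, $x^5+y^5=3z^3$ and $x^5+y^5=3z^5$ have no solutions
in non-zero pairwise coprime integers, by \cite[Theorem~1.1]{BS},
\cite[Theorem~1.5]{BVY} and \cite[Th\'eor\`eme~IX]{Dir} respectively. So $p\ge7$.

We have $(a+b)\phi=3c^p$. If $5\nmid a+b$, then $\phi$ is prime to $a+b$, and in
particular to $3$. It is therefore a $p$-th power, contrary to
Proposition~\ref{P:K}. If $5\mid a+b$, the same reasoning applies to the coprime
factors $5(a+b)$ and $\phi/5$. It gives $5(a+b)=3c_1^p$ and $\phi=5c_2^p$ with
$c_1c_2=c\ne0$, contrary to Proposition~\ref{P:Q}. \qed

\end{document}
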